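\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem \ref{thm_pres}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Fus}{L(k_1\Lambda_0)*L(k_2\Lambda_0)}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
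\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Fusion products in type $A$]{Fusion products of standard modules for the affine Lie algebras in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Feigin--Loktev fusion product of the standard modules $L(k_1\Lambda_0)$ and $L(k_2\Lambda_0)$ of type $A_l^{(1)}$. For every rank and every pair of levels we determine its defining relations and a fermionic formula for its graded character. The proof combines quasi-particles for the root system $A_{l+1}$ with a count of subgroups of finite abelian $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

On a standard module of level $k$, the vertex operator of the highest root satisfies $x_\theta(z)^{k+1}=0$; see \cite{LP}. B. L. Feigin and A. V. Stoyanovsky \cite{FS} found that such relations govern the principal subspaces, and that counting quasi-particles subject to them produces sums of Andrews--Gordon type. G. Georgiev \cite{G1,G2} developed this method in type $A$. For the highest weights $k\Lambda_0$, M. Butorac and S. Ko\v{z}i\'{c} \cite{BK} completed the construction of quasi-particle bases in the untwisted types and deduced presentations of the principal subspaces.

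The same questions can be asked about tensor products. B. Feigin and S. Loktev \cite{FL} equipped the tensor product of cyclic modules with a filtration, whose associated graded module is called the fusion product. For two standard modules, its character refines the branching functions of the diagonal coset models by one more variable. Its defining relations contain, as a limiting case, those of the Poincar\'{e}--Birkhoff--Witt (PBW) degeneration of a single standard module.

In this paper we describe $\Fus$ for $\g=\mathfrak{sl}_{l+1}$ and all $1\leqslant k_1\leqslant k_2$. It is a module for the Takiff algebra $\tk$, which consists of the affine Lie algebra $\gt$ and a second set of commuting currents $\bar x(z)$, $x\in\g$. Let $V_k$ be the vacuum $\tk$-module of level $k=k_1+k_2$, with generator $v$. Our main result says that the two evident integrability conditions imply all other relations.

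\begin{main}
The fusion product $\Fus$ is the quotient of $V_k$ by the relations
$$x_\theta(-1)^{k_1+k_2+1}v=0\qquad\text{and}\qquad \bar x_\theta(z)^{k_1+1}v=0 .$$
\end{main}

The closest earlier work is that of B. Feigin and E. Feigin \cite{FF} for $\g=\mathfrak{sl}_2$, which followed the case $k_1=1$ in \cite{FFJMT}. They presented the fusion product of two principal subspaces and obtained a fermionic character of the affine fusion product as a limit. Analogous presentations for finite-dimensional modules are studied in \cite{Fo}, and fusion products of affine Demazure modules in \cite{KM}. To our knowledge, the theorem is new for $l\geqslant2$ and general levels.

Next, in Theorem \ref{thm_char}, we compute the graded character. It is obtained from the quasi-particle formula for $L(k\Lambda_0)$ by inserting one polynomial factor in each summand.

From \cite{FS,FF} we take the passage to a limit of translated subspaces, which here are of the kind introduced by M. Primc \cite{P}. We estimate their size by the functional method of \cite{FS}; see also \cite{AKS}. The new step is to generate the barred currents by one additional quasi-particle color. The relations then only change the interaction between colors $0$ and $1$: a charge $n$ of color $1$ is replaced by $\min\{n,k_1,k-n\}$. This number is also the length of $\ker p^{k_1}/\operatorname{im}p^{k_2}$ in a cyclic group of order $p^n$, so the estimate can be summed in the Hall algebra. The use of Hall--Littlewood functions for sums of this kind is familiar from \cite{HKKOTY,W}.

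Finally, Section \ref{sec_cons} collects some consequences, including the character of the largest integrable quotient of $V_k$ and a family of $q$-series identities. Our results concern two vacuum modules in type $A$. Remark \ref{rem_scope} says what is left open.

\section{Preliminaries}

Let $\g=\mathfrak{sl}_{l+1}(\CC)$, $l\geqslant1$, with matrix units $E_{ij}$ and the trace form $\langle\cdot,\cdot\rangle$. We identify the diagonal Cartan subalgebra $\h$ with its dual. Denote by $\alpha_1,\ldots,\alpha_l$ the simple roots, by $Q$ the root lattice and by $x_\alpha$ the root vectors, so that $x_{\alpha_i}=E_{i,i+1}$ and $x_\theta=E_{1,l+1}$. If $\omega$ is the first fundamental weight, then
$$\langle\omega,\omega\rangle=\frac{l}{l+1}\qquad\text{and}\qquad \beta:=(l+1)\omega=\sum_{i=1}^l(l+1-i)\alpha_i\in Q .$$

The affine Lie algebra $\gt=\g[t^{\pm1}]\oplus\CC c\oplus\CC d$ has the central element $c$ and the brackets
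$$[x(m),y(n)]=[x,y](m+n)+m\langle x,y\rangle\delta_{m+n,0}\,c,\qquad [d,x(m)]=mx(m),$$
where $x(m)=x\otimes t^m$. Write $x(z)=\sum_m x(m)z^{-m-1}$. The eigenvalues of $-d$ are called degrees. The standard module $L(k\Lambda_0)$ is generated by a vector $v$ subject to
\begin{equation}\label{std}
\g[t]v=0,\qquad dv=0,\qquad cv=kv,\qquad x_\theta(-1)^{k+1}v=0,
\end{equation}
and $x_\theta(z)^{k+1}$ vanishes on it; see \cite{K,LP}.

In a character, a vector of degree $m$ and $\h$-weight $\mu=\sum n_i\alpha_i$ contributes $q^my^\mu$, where $y^\mu=\prod y_i^{n_i}$. Inequalities between series are coefficientwise. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and the $q$-binomial coefficient $\qb{m}{n}$ is zero unless $0\leqslant n\leqslant m$.

Let $\Rc_k$ be the set of integer arrays $r=(r_i^{(s)})$, $1\leqslant i\leqslant l$, $1\leqslant s\leqslant k$, with $r_i^{(1)}\geqslant\cdots\geqslant r_i^{(k)}$ for all $i$. Negative entries are allowed. Put
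$$\rho_s=\sum_{i=1}^l r_i^{(s)}\alpha_i,\qquad \Ec(r)=\frac12\sum_{s=1}^k\langle\rho_s,\rho_s\rangle,\qquad y^r=y^{\rho_1+\cdots+\rho_k},$$
$$T(r)=\frac{q^{\Ec(r)}\,y^r}{(q;q)_\infty^l\prod_{i=1}^l\prod_{s=1}^{k-1}(q;q)_{r_i^{(s)}-r_i^{(s+1)}}}.$$
We shall use the following character formula from \cite{FS,G2}; see also \cite{HKKOTY,BKP}:
\begin{equation}\label{known}
\ch L(k\Lambda_0)=\sum_{r\in\Rc_k}T(r).
\end{equation}

\section{Presentations and characters of the fusion products}

Throughout the paper, $1\leqslant k_1\leqslant k_2$ are integers and $k=k_1+k_2$.

\subsection{Fusion products}
Let $v=v_1\otimes v_2$ be the product of the highest weight vectors in $L(k_1\Lambda_0)\otimes L(k_2\Lambda_0)$. Let $F_j$ be the span of the vectors obtained from $v$ by applying, in any order, arbitrarily many diagonal operators $x(m)$ and at most $j$ operators $x(m)\otimes1$. These subspaces exhaust the tensor product. The \emph{fusion product} is
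$$\Fus=\bigoplus_{j\geqslant0}F_j/F_{j-1},\qquad F_{-1}=0 .$$
This is the definition of \cite{FL} with the evaluation points $1$ and $0$. In characters we record $j$ by $u^j$.

The operator $x(m)\otimes1$ induces an operator $\bar x(m)$ which raises $j$ by one, and
\begin{equation}\label{takiff}
[x(m),\bar y(n)]=\overline{[x,y]}(m+n),\qquad[\bar x(m),\bar y(n)]=0,\qquad[d,\bar x(m)]=m\bar x(m).
\end{equation}
These brackets, with $c$ central, define the \emph{Takiff algebra} $\tk=\gt\ltimes\bar\g[t^{\pm1}]$. Set
$$\tk^{\geqslant0}=\g[t]\oplus\bar\g[t]\oplus\CC c\oplus\CC d\qquad\text{and}\qquad V_k=U(\tk)\otimes_{U(\tk^{\geqslant0})}\CC v,$$
where $cv=kv$ and the other summands of $\tk^{\geqslant0}$ annihilate $v$. In $V_k$ the variable $u$ counts the barred factors.

\subsection{Main results}
Let $J\subset V_k$ be the submodule generated by the vectors
\begin{equation}\label{rels}
x_\theta(-1)^{k+1}v\qquad\text{and}\qquad\sum_{\substack{m_0,\ldots,m_{k_1}\leqslant-1\\ m_0+\cdots+m_{k_1}=-m}}\bar x_\theta(m_0)\cdots\bar x_\theta(m_{k_1})v,\quad m>k_1,
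\end{equation}
and put $M=V_k/J$. The sums in \eqref{rels} are the coefficients of $\bar x_\theta(z)^{k_1+1}v$. They vanish in the fusion product because $x_\theta(z)^{k_1+1}v_1=0$. The first vector vanishes there because the tensor product is integrable of level $k$. Hence we have a surjection
\begin{equation}\label{surj}
M\longrightarrow\Fus .
\end{equation}

\begin{thm}\label{thm_pres}
The map \eqref{surj} is an isomorphism of graded $\tk$-modules.
\end{thm}

For $r\in\Rc_k$ and $1\leqslant s\leqslant k_1$ put $m_s=r_1^{(s)}-r_1^{(k+1-s)}$, and define
\begin{equation}\label{S}
S(r)=\sum_{n_1\geqslant\cdots\geqslant n_{k_1}\geqslant n_{k_1+1}=0}\ \prod_{s=1}^{k_1}u^{n_s}q^{-n_s(m_s-n_s)}\qb{m_s-n_{s+1}}{n_s-n_{s+1}}.
\end{equation}
This is a polynomial in $u$ and $q^{-1}$ with nonnegative coefficients.

\begin{thm}\label{thm_char}
We have
$$\ch\big(\Fus\big)=\sum_{r\in\Rc_k}T(r)\,S(r).$$
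\end{thm}

\section{Proof of Theorems \ref{thm_pres} and \ref{thm_char}}

The proof has five steps. In Sections \ref{s1} and \ref{s2} we approximate $M$ by quotients of a commutative algebra $A$. In Section \ref{s3} we bound the character of $A$, and in Section \ref{s4} we sum the bound. Section \ref{s5} shows that it is attained in the limit.

\subsection{Relations in $M$}\label{s1}
Introduce the commutative subalgebra and the function
$$\af=\operatorname{span}\{E_{1j}:2\leqslant j\leqslant l+1\}\qquad\text{and}\qquad\kappa(n)=\min\{n,\,k_1,\,k-n\}.$$
Note that $\kappa(n)<0$ for $n>k$.

\begin{lem}\label{lem_rel}
Let $a\in\af$ and $0\leqslant j\leqslant n$. If $j>\kappa(n)$, then $a(z)^{n-j}\bar a(z)^jv=0$ in $M$.
\end{lem}

\begin{proof}
The group $SL_{l+1}$ acts on $M$, and every nonzero $a\in\af$ is conjugate to $e=x_\theta$. So we may assume that $a=e$. The case $j>k_1$ follows from \eqref{rels}. Otherwise $j\leqslant k_1$ and $n-j\geqslant k+1-2j\geqslant1$.

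For $f=E_{l+1,1}$, the brackets \eqref{takiff} give
\begin{equation}\label{lower}
\bar f(1)\,e(-1)^i\,\bar e(-1)^{i'}v=-i(i-1)\,e(-1)^{i-2}\,\bar e(-1)^{i'+1}v .
\end{equation}
Applying $\bar f(1)^j$ to $e(-1)^{k+1}v$, we find that $e(-1)^{k+1-2j}\bar e(-1)^jv\in J$. Hence $J$ also contains $e(-1)^{n-j}\bar e(-1)^jv$.

Define the translation operator $D$ on $V_k$ by $Dv=0$, $[D,x(m)]=-mx(m-1)$ and $[D,\bar x(m)]=-m\bar x(m-1)$. Then
$$\exp(zD)\,e(-1)^i\bar e(-1)^{i'}v=e(z)^i\bar e(z)^{i'}v .$$
By \eqref{std}, the coefficients of $e(z)^{k+1}v$ lie in the $\gt$-submodule generated by $e(-1)^{k+1}v$. Thus $J$ is generated by a $D$-stable subspace. Therefore $DJ\subset J$, and the lemma follows.
\end{proof}

Let $A$ be the quotient of the symmetric algebra of $(\af\oplus\bar\af)\otimes t^{-1}\CC[t^{-1}]$ by the coefficients of the series
\begin{equation}\label{series}
a(z)^{n-j}\,\bar a(z)^j,\qquad a\in\af,\quad 0\leqslant j\leqslant n,\quad j>\kappa(n),
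\end{equation}
in which the nonnegative modes are set to zero. By the lemma, $A$ maps onto the subspace
$$W=U\big((\af\oplus\bar\af)[t^{\pm1}]\big)v\subset M .$$

\subsection{Translates of $W$}\label{s2}
The real root vectors of $\gt$ act nilpotently on $v\in M$ and locally nilpotently on $\tk$. Hence $M$ is an integrable $\gt$-module, and the translation by $\gamma\in Q$ in the affine Weyl group is represented by an invertible operator $e_\gamma$ on $M$; see \cite[Chaps.~3 and 6]{K}. Up to nonzero scalars,
$$x_\alpha(m)e_\gamma=e_\gamma x_\alpha(m+\langle\alpha,\gamma\rangle)\qquad\text{and}\qquad\bar x_\alpha(m)e_\gamma=e_\gamma\bar x_\alpha(m+\langle\alpha,\gamma\rangle).$$
On characters, $e_\gamma$ acts by
\begin{equation}\label{shift}
u^jq^my^\mu\longmapsto u^jq^{m+\langle\mu,\gamma\rangle+k\langle\gamma,\gamma\rangle/2}\,y^{\mu+k\gamma}.
\end{equation}

The vectors $v_\gamma=e_\gamma v$ are the extremal vectors of $U(\gt)v\cong L(k\Lambda_0)$. They are eigenvectors for $\h[t]\oplus\bar\h[t]$. With $j=m+\langle\alpha,\gamma\rangle$ we have
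\begin{align}
&x_\alpha(m)v_\gamma=\bar x_\alpha(m)v_\gamma=0&&\text{if }j\geqslant0,\label{ex1}\\
&x_\alpha(m)^{-kj}v_\gamma\in\CC^\times v_{\gamma-j\alpha}&&\text{if }j\leqslant0.\label{ex2}
\end{align}

\begin{lem}\label{lem_exh}
Every vector of $M$ lies in $e_{-n\beta}W$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Let $\mathfrak b\subset\tk^{\geqslant0}$ be spanned by the standard Borel subalgebra of $\gt$ and the barred copies of its elements $x(m)$. We first show that the subspace $M'=\sum_{\gamma\in Q}U(\mathfrak b)v_\gamma$ equals $M$.

Let $f_i=x_\alpha(m)$ and $e_i=x_{-\alpha}(-m)$ be a pair of Chevalley generators of $\gt$, and put $\mathfrak p_i=\mathfrak b\oplus\CC f_i\oplus\CC\bar f_i$. Consider $j=m+\langle\alpha,\gamma\rangle$. If $j\geqslant0$, then $U(\mathfrak b)v_\gamma=U(\mathfrak p_i)v_\gamma$ by \eqref{ex1}. If $j<0$, then $\gamma'=\gamma-j\alpha$ falls under the previous case, and $v_\gamma$ is a multiple of $e_i^{-kj}v_{\gamma'}$ by \eqref{ex2}. Thus $M'$ is stable under $\mathfrak p_0,\ldots,\mathfrak p_l$. These subalgebras generate $\tk$, so $M'=M$.

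Now put $M_n=U(\tk^{\geqslant0})v_{-n\beta}$. By \eqref{ex2}, the set of $\gamma$ with $v_\gamma\in M_n$ contains, along with $\gamma$, the whole $\alpha$-string from $\gamma$ to its reflection, for every root $\alpha$. It therefore contains all weights of the simple $\g$-module with extremal weight $-n\beta$. Any given $\gamma\in Q$ is such a weight for all large $n$. Since $M'=M$, every vector of $M$ lies in $M_n$ for all large $n$.

Finally, $\langle\alpha,-n\beta\rangle\geqslant0$ whenever $x_\alpha\notin\af$. So \eqref{ex1} and the PBW theorem give
$$M_n=U\big((\af\oplus\bar\af)[t]\big)v_{-n\beta}\subset e_{-n\beta}W.\qedhere$$
\end{proof}

\subsection{Quasi-particles of type $A_{l+1}$}\label{s3}
Let $\mathfrak N$ be the Lie algebra of strictly upper triangular matrices with rows and columns indexed by $0,1,\ldots,l+1$. Identify $\bar E_{1j}$ with $E_{0j}$ for $j\geqslant2$. Then $\af\oplus\bar\af$ is a commutative ideal of $\mathfrak N$, with the complementary subalgebra
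$$\mathfrak m=\CC E_{01}\oplus\operatorname{span}\{E_{ij}:2\leqslant i<j\leqslant l+1\}.$$
The generators $x_i=E_{i,i+1}$, $0\leqslant i\leqslant l$, are given the weights $y_i$, where $y_0=u$. This agrees with the grading of $A$.

Let $\mathcal I$ be the linear span of the series \eqref{series}. We claim that
\begin{equation}\label{stable}
[x(m),\mathcal I]\subset z^m\mathcal I\qquad\text{for all }x\in\mathfrak N .
\end{equation}
The modes of $\af\oplus\bar\af$ commute with these series. The element $E_{01}$ sends $a$ to $\bar a$, so it keeps $n$ and raises $j$. Each remaining $E_{ij}\in\mathfrak m$ acts in the same way on $\af$ and $\bar\af$, so it takes a directional derivative of \eqref{series} with respect to $a$. This proves the claim.

It follows that $\mathfrak m[t]$ acts on $A$ by derivations, and that $A$ is a module for the Lie algebra $\mathfrak m[t]\ltimes(\af\oplus\bar\af)[t^{\pm1}]$. Let $N$ be the induced $\mathfrak N[t^{\pm1}]$-module. It is generated by $1\in A$, which is annihilated by $\mathfrak N[t]$, and
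\begin{equation}\label{C}
\ch N=C\cdot\ch A,\qquad\text{where}\quad C=\frac1{(qu;q)_\infty}\prod_{2\leqslant i\leqslant j\leqslant l}\frac1{(qy_i\cdots y_j;q)_\infty}.
\end{equation}
The series \eqref{series} annihilate $1$, so by \eqref{stable} they vanish on all of $N$.

As in \cite{G1,BK}, the coefficients of $x_i(z)^n$ are called quasi-particles of color $i$ and charge $n$. Those of equal or nonadjacent colors commute, and $x_1(z)^{k+1}=0$ on $N$. For adjacent colors put
$$\nu_1(n',n)=\min\{n',\kappa(n)\}\qquad\text{and}\qquad\nu_i(n',n)=\min\{n',n\}\quad\text{for }i\geqslant2 .$$

\begin{lem}\label{lem_loc}
Let $n',n\geqslant1$ and $1\leqslant i\leqslant l$, with $n\leqslant k$ if $i=1$. On $N$ we have
$$(w-z)^{\nu_i(n',n)}\big[x_{i-1}(w)^{n'},\,x_i(z)^n\big]=0 .$$
\end{lem}

\begin{proof}
The element $\xi=[x_{i-1},x_i]$ commutes with $x_{i-1}$ and $x_i$. Move the negative modes of $x_{i-1}(w)$ to the left and its other modes to the right, and denote this ordering by colons. We obtain
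$$x_{i-1}(w)^{n'}x_i(z)^n=\sum_{j=0}^{\min\{n',n\}}j!\binom{n'}j\binom nj(w-z)^{-j}:\!x_{i-1}(w)^{n'-j}\,x_i(z)^{n-j}\xi(z)^j\!:\,,$$
where $(w-z)^{-j}$ is expanded in powers of $z/w$. The product in the opposite order is given by the same sum, expanded in powers of $w/z$. This proves the lemma for $i\geqslant2$. For $i=1$ we have $\xi=\bar x_1$, so the terms with $j>\kappa(n)$ vanish.
\end{proof}

For partitions $\lambda,\mu$ with conjugates $\lambda',\mu'$ write
$$(\lambda,\mu)=\sum_{a,b}\min\{\lambda_a,\mu_b\}=\sum_s\lambda'_s\mu'_s\qquad\text{and}\qquad b_\lambda=\prod_{s\geqslant1}(q;q)_{\lambda'_s-\lambda'_{s+1}}.$$
If $\lambda_1\leqslant k$, let $\kappa(\lambda)$ be the partition with the parts $\kappa(\lambda_a)$. Its conjugate is
\begin{equation}\label{conj}
\kappa(\lambda)'_s=\lambda'_s-\lambda'_{k+1-s}\quad\text{for }s\leqslant k_1,\qquad\kappa(\lambda)'_s=0\quad\text{for }s>k_1 .
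\end{equation}

\begin{pro}\label{pro_bound}
We have $\ch N\leqslant Z$, where
$$Z=\sum_{\bl}q^{-(\lambda^0,\kappa(\lambda^1))-\sum_{i=2}^l(\lambda^{i-1},\lambda^i)}\prod_{i=0}^l\frac{q^{(\lambda^i,\lambda^i)}\,y_i^{|\lambda^i|}}{b_{\lambda^i}}$$
and the sum runs over all tuples of partitions $\bl=(\lambda^0,\ldots,\lambda^l)$ with $\lambda^1_1\leqslant k$.
\end{pro}

\begin{proof}
Let $\psi$ be a linear functional on the component of $N$ of weight $q^m\prod_{i=0}^ly_i^{n_i}$, extended by zero to the other components. Put
$$F_\psi=\prod_{i=1}^l\prod_{a,b}(z_{i-1,a}-z_{i,b})\cdot\psi\Big(\prod_{i=0}^l\prod_{a=1}^{n_i}x_i(z_{i,a})\cdot1\Big).$$
By Lemma \ref{lem_loc}, this does not depend on the order of the operators. Any of them can be placed next to $1$, so no negative powers occur. Hence $F_\psi$ is a polynomial, symmetric in the variables of each color and homogeneous of degree $m-\sum n_i+\sum n_{i-1}n_i$. It determines $\psi$, because the modes of $x_0,\ldots,x_l$ generate $\mathfrak N[t^{\pm1}]$.

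Given $\bl$ with $|\lambda^i|=n_i$, divide the variables of color $i$ into groups of sizes $\lambda^i_1,\lambda^i_2,\ldots$ and set those in the $a$-th group equal to $w_{i,a}$. Denote the resulting polynomial by $F_\psi^{\bl}$. It vanishes if $\lambda^1_1>k$, so assume that $\lambda^1_1\leqslant k$. Order the tuples $\bl$ lexicographically, and let $\Gamma_{\bl}$ be the space of those $\psi$ for which all specializations larger than $\bl$ vanish. We claim that for $\psi\in\Gamma_{\bl}$ the polynomial $F_\psi^{\bl}$ is divisible by
$$\Delta_{\bl}=\prod_{i=1}^l\prod_{a,b}(w_{i-1,a}-w_{i,b})^{\lambda_a^{i-1}\lambda_b^i-\nu_i(\lambda_a^{i-1},\lambda_b^i)}\ \prod_{i=0}^l\prod_{a<b}(w_{i,a}-w_{i,b})^{2\lambda_b^i}.$$

For the first product, apply Lemma \ref{lem_loc} as above. It shows that $\psi\big(\prod x_i(w_{i,a})^{\lambda^i_a}\cdot1\big)$ becomes a polynomial after multiplication by the factors $(w_{i-1,a}-w_{i,b})^{\nu_i(\lambda_a^{i-1},\lambda_b^i)}$ alone.

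For the second product, fix two groups of the same color, of sizes $n\geqslant n'$ and with values $w,w'$, and specialize all other groups. For $0\leqslant x\leqslant n+n'$, let $g_x$ be obtained by setting $x$ of the remaining variables equal to $w'$ and the others equal to $w$. Express $F_\psi$ through the power sums of the differences $z-w$, where $z$ runs over these $n+n'$ variables. The $j$-th power sum specializes to $x(w'-w)^j$. Hence the coefficient of $(w'-w)^j$ in $g_x$ is a polynomial in $x$ of degree at most $j$. For $x<n'$ and for $x>n$ the specialization is larger than $\bl$, so $g_x=0$. These are $2n'$ values of $x$, and so the coefficients with $j<2n'$ vanish identically. Taking $x=n'$ proves the claim.

Thus $F_\psi^{\bl}=\Delta_{\bl}f$, where the polynomial $f$ is symmetric in the variables of groups of equal color and size. Such polynomials have the Hilbert series $\prod_ib_{\lambda^i}^{-1}$. Comparing degrees gives
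$$m=\deg f+\sum_{i=0}^l(\lambda^i,\lambda^i)-(\lambda^0,\kappa(\lambda^1))-\sum_{i=2}^l(\lambda^{i-1},\lambda^i).$$
The kernel of $\psi\mapsto f$ on $\Gamma_{\bl}$ is the preceding space of the filtration. For the smallest $\bl$ it is zero, since then $F_\psi^{\bl}=F_\psi$. Summing over $\bl$ proves the proposition.
\end{proof}

\subsection{Subgroups of abelian $p$-groups}\label{s4}
Let $\Rc_k^+\subset\Rc_k$ consist of the arrays with nonnegative entries. For $r\in\Rc_k^+$ put $r_i^{(k+1)}=0$ and
$$T^+(r)=\frac{q^{\Ec(r)}\,y^r}{\prod_{s=1}^k(q;q)_{r_1^{(s)}-r_1^{(s+1)}}}\ \prod_{i=2}^l\prod_{s=1}^k\qb{r_{i-1}^{(s)}-r_i^{(s+1)}}{r_i^{(s)}-r_i^{(s+1)}}.$$
Define
$$\Phi=\sum_{r\in\Rc_k^+}T^+(r)S(r)\qquad\text{and}\qquad\Psi_{k_j}=\sum_{r\in\Rc_{k_j}^+}T^+(r),\quad j=1,2,$$
where in $\Psi_{k_j}$ the number $k$ is replaced by $k_j$ throughout.

\begin{pro}\label{pro_hall}
We have $Z=C\,\Phi$ and $\Phi|_{u=1}=\Psi_{k_1}\Psi_{k_2}$.
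\end{pro}

In both identities, the coefficient of each monomial in $u,y_1,\ldots,y_l$ is a rational function of $q$. It is therefore enough to prove them for $q=1/p$, where $p$ is an arbitrary prime.

In this subsection all groups are finite abelian $p$-groups, and $\len G=\log_p|G|$. A sum over groups runs over isomorphism classes, while a sum over $H\subset G$ runs over all subgroups. Let $G_\lambda=\bigoplus_a\mathbb Z/p^{\lambda_a}$ be the group of type $\lambda$. We recall from \cite[Chap.~II]{M} that
\begin{equation}\label{aut}
|\Aut G_\lambda|^{-1}=q^{(\lambda,\lambda)}/b_\lambda\qquad\text{and}\qquad|\Hom(G_\lambda,G_\mu)|=q^{-(\lambda,\mu)}.
\end{equation}
By Birkhoff's formula (see \cite{Bu}), the number of subgroups of type $\mu$ in $G_\lambda$ is
\begin{equation}\label{birk}
\prod_{s\geqslant1}q^{-\mu'_s(\lambda'_s-\mu'_s)}\qb{\lambda'_s-\mu'_{s+1}}{\mu'_s-\mu'_{s+1}}.
\end{equation}
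Denote by $g^G_{B,B'}$ the number of subgroups $H\subset G$ with $G/H\cong B$ and $H\cong B'$. The next lemma follows from standard properties of Hall--Littlewood functions. Its second part is a form of the $A_2$ summation of \cite{W}.

\begin{lem}\label{lem_hall}
For variables $z_1,\ldots,z_n$ let
$$\phi(G)=\frac1{|\Aut G|}\sum_{G=G_1\supset\cdots\supset G_n\supset G_{n+1}=0}\ \prod_{j=1}^nz_j^{\len(G_j/G_{j+1})}.$$
Then
\begin{align}
\sum_Gg^G_{B,B'}\,\phi(G)&=\phi(B)\phi(B'),\label{mult}\\
\sum_B|\Hom(B,G)|\,\phi(B)&=\prod_{j=1}^n\frac1{(qz_j;q)_\infty}\cdot\sum_{H\subset G}|\Aut H|\,\phi(H).\label{hom}
\end{align}
\end{lem}

\begin{proof}
Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the Hall--Littlewood functions with parameter $q$. Put $\widetilde P_\lambda=q^{n(\lambda)}P_\lambda$ and $\widetilde Q_\lambda=q^{-n(\lambda)}Q_\lambda$, where $2n(\lambda)=(\lambda,\lambda)-|\lambda|$. Write $g^\lambda_{\mu\nu}=g^{G_\lambda}_{G_\mu,G_\nu}$. We use four facts from \cite[Chap.~III]{M}, namely (3.4), (5.2) with (5.5), \S2 Example 1 and \S4 Example 1:
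\begin{gather*}
\widetilde P_\mu\widetilde P_\nu=\sum_\lambda g^\lambda_{\mu\nu}\widetilde P_\lambda,\qquad\widetilde Q_\lambda(X\sqcup Y)=\sum_{\mu,\nu}g^\lambda_{\mu\nu}\widetilde Q_\mu(X)\widetilde Q_\nu(Y),\\
\widetilde Q_\lambda(z,zq,zq^2,\ldots)=z^{|\lambda|},\qquad\sum_\lambda\widetilde P_\lambda(X)=\prod_{x\in X}(1-x)^{-1}.
\end{gather*}
Take $X=\{z_jq^m:1\leqslant j\leqslant n,\ m\geqslant0\}$. By the second and third facts, the sum over chains in $G_\lambda$ equals $\widetilde Q_\lambda(X)$. With \eqref{aut} this gives $\phi(G_\lambda)=\widetilde P_\lambda(qX)$. The first fact now yields \eqref{mult}, and the fourth yields $\sum_K\phi(K)=\prod_j(qz_j;q)_\infty^{-1}$.

The number of homomorphisms $B\to G$ with a given image $H$ is $|\Aut H|\sum_Kg^B_{H,K}$. Multiplying by $\phi(B)$, summing over $B$ and $H$, and using \eqref{mult}, we get \eqref{hom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_hall}]
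If $p^kG=0$, then $p^{k_2}G$ is contained in $G[p^{k_1}]=\{g\in G:p^{k_1}g=0\}$. Put
$$G^\circ=G[p^{k_1}]/p^{k_2}G .$$
A cyclic summand of length $n\leqslant k$ contributes to $G^\circ$ a cyclic summand of length
$$\min\{n,k_1\}-\max\{n-k_2,0\}=\kappa(n).$$
So $G_\lambda^\circ$ has type $\kappa(\lambda)$, and \eqref{aut} gives
$$Z=\sum_{\substack{B_0,\ldots,B_l\\ p^kB_1=0}}|\Hom(B_0,B_1^\circ)|\,\prod_{i=2}^l|\Hom(B_i,B_{i-1})|\,\prod_{i=0}^l\frac{y_i^{\len B_i}}{|\Aut B_i|}.$$

For $1\leqslant i\leqslant l$, let $\phi_i$ be the function of Lemma \ref{lem_hall} for the variables $y_i,\ y_iy_{i+1},\ \ldots,\ y_i\cdots y_l$. Explicitly,
$$\phi_i(G)=\frac1{|\Aut G|}\sum_{G=G_i\supset\cdots\supset G_l}y_i^{\len G_i}\cdots y_l^{\len G_l}.$$
We sum successively over $B_l,\ldots,B_2$ by applying \eqref{hom} to $\phi_l,\ldots,\phi_2$. Then we sum over $B_0$ by applying \eqref{hom} with the single variable $u$. The infinite products which appear are exactly the factors of $C$ in \eqref{C}. Thus
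\begin{equation}\label{groups}
Z=C\sum_{p^kG=0}\phi_1(G)\sum_{H\subset G^\circ}u^{\len H}.
\end{equation}

Let $(r_i^{(1)},\ldots,r_i^{(k)})$ be the conjugate of the type of $G_i$ in a chain $G=G_1\supset\cdots\supset G_l$. By \eqref{aut} and \eqref{birk}, the chains with a given array $r$ contribute $T^+(r)$ to $\phi_1(G)$. By \eqref{conj} and \eqref{birk}, the inner sum in \eqref{groups} is $S(r)$. Hence $Z=C\Phi$.

The subgroups of $G^\circ$ correspond to the subgroups $H\subset G$ such that
$$p^{k_1}H=0\qquad\text{and}\qquad p^{k_2}(G/H)=0 .$$
The existence of such an $H$ forces $p^kG=0$. Therefore \eqref{mult} gives
$$\Phi|_{u=1}=\sum_{p^{k_2}B=0}\ \sum_{p^{k_1}B'=0}\ \sum_Gg^G_{B,B'}\,\phi_1(G)=\sum_{p^{k_2}B=0}\phi_1(B)\sum_{p^{k_1}B'=0}\phi_1(B')=\Psi_{k_2}\Psi_{k_1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorems \ref{thm_pres} and \ref{thm_char}}\label{s5}
We now treat $q$ as a formal variable again. Let $\tau_n^k$ be the substitution \eqref{shift} for $\gamma=-n\beta$. Since $\beta$ is orthogonal to $\alpha_2,\ldots,\alpha_l$, this substitution commutes with multiplication by $C$. Recall that $A$ maps onto $W$. Hence \eqref{C} and Propositions \ref{pro_bound} and \ref{pro_hall} give
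\begin{equation}\label{finite}
C\cdot\ch(e_{-n\beta}W)\leqslant C\cdot\tau_n^k\Phi .
\end{equation}

We compute the limit of the right-hand side. For $r\in\Rc_k$, let $r[n]$ be the array with the entries $r_i^{(s)}+n(l+1-i)$, so that each $\rho_s$ is increased by $n\beta$. Then
$$\tau_n^k\big(q^{\Ec(r[n])}y^{r[n]}\big)=q^{\Ec(r)}y^r\qquad\text{and}\qquad S(r[n])=S(r).$$
As $n\to\infty$, each $q$-binomial coefficient in $T^+(r[n])$ with $s<k$ tends to $1/(q;q)_{r_i^{(s)}-r_i^{(s+1)}}$. Each of the $l$ factors with $s=k$ tends to $1/(q;q)_\infty$. So $\tau_n^kT^+(r[n])$ tends to $T(r)$.

The limit may be taken term by term. Indeed, the powers of $q$ in $S(r)$ are at least $-\frac14\sum_sm_s^2$. Since $r_1^{(s)}=\langle\rho_s,\omega\rangle$, the Cauchy--Schwarz inequality gives
$$\frac14\sum_{s=1}^{k_1}m_s^2\leqslant\frac12\sum_{s=1}^k\big(r_1^{(s)}\big)^2\leqslant\frac l{l+1}\,\Ec(r).$$
Thus the term indexed by $r$ has order at least $\Ec(r)/(l+1)$ in $q$, uniformly in $n$, and $\Ec$ is positive definite. We conclude that
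$$\lim_{n\to\infty}\tau_n^k\Phi=X:=\sum_{r\in\Rc_k}T(r)S(r).$$

The same argument and \eqref{known} show that $\tau_n^{k_j}\Psi_{k_j}$ tends to $\ch L(k_j\Lambda_0)$. Moreover, $\tau_n^k(fg)=\tau_n^{k_1}(f)\,\tau_n^{k_2}(g)$. So the second identity of Proposition \ref{pro_hall} becomes
\begin{equation}\label{atone}
X|_{u=1}=\ch L(k_1\Lambda_0)\cdot\ch L(k_2\Lambda_0).
\end{equation}

The components of $M$ of fixed degree are finite-dimensional. By Lemma \ref{lem_exh}, the left-hand side of \eqref{finite} tends to $C\cdot\ch M$. Together with \eqref{surj}, this yields
$$C\cdot\ch\big(\Fus\big)\leqslant C\cdot\ch M\leqslant C\cdot X .$$
By \eqref{atone}, the two outer series agree at $u=1$. The coefficient of each monomial $q^my^\mu$ in their difference is a polynomial in $u$ with nonnegative coefficients, so it is zero. Both inequalities are therefore equalities. Dividing by $C$ proves Theorems \ref{thm_pres} and \ref{thm_char}.\qed

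\section{Consequences and combinatorial identities}\label{sec_cons}

We first determine the largest quotient of $V_k$ which is integrable over $\gt$. It is defined by the first relation in \eqref{rels} alone.

\begin{cor}
{\normalfont(a)} For $k\geqslant2$, the largest $\gt$-integrable quotient of $V_k$ is
$$L(\lfloor k/2\rfloor\Lambda_0)*L(\lceil k/2\rceil\Lambda_0).$$
In particular, its character is given by Theorem \ref{thm_char}.

\noindent{\normalfont(b)} For $2\leqslant k_1\leqslant k_2$ there is a surjection of graded $\tk$-modules
$$\Fus\longrightarrow L((k_1-1)\Lambda_0)*L((k_2+1)\Lambda_0).$$
\end{cor}

\begin{proof}
Let $k_1=\lfloor k/2\rfloor$ and $e=x_\theta$, and let $J_0$ be the submodule generated by $e(-1)^{k+1}v$. As in Lemma \ref{lem_rel}, it is $D$-stable. By \eqref{lower}, it contains $\bar e(-1)^{k_1+1}v$ if $k$ is odd, and $e(-1)\bar e(-1)^{k_1}v$ if $k$ is even. In the second case we apply $\bar h(0)$ with $h=[e,E_{l+1,1}]$ and again obtain $\bar e(-1)^{k_1+1}v\in J_0$. Hence $J_0=J$, which proves (a). Part (b) holds because the target satisfies the defining relations of the source.
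\end{proof}

Next we let $k_2$ tend to infinity. Let $\operatorname{gr}L(k_1\Lambda_0)$ be the associated graded space for the PBW filtration. It is a quotient of the symmetric algebra $\mathcal P$ of $\g\otimes t^{-1}\CC[t^{-1}]$. Let $I\subset\mathcal P$ be the ideal generated by the coefficients of $x(z)^{k_1+1}$ for all $x$ conjugate to $x_\theta$. The equality $\operatorname{gr}L(k_1\Lambda_0)=\mathcal P/I$ is known as classical freeness; see \cite{F,EH}. It is proved in \cite{EH} for $\mathfrak{sl}_2$, in \cite{LS} for type $C$, and in \cite{Kan} for type $A$ at level one.

\begin{cor}\label{cor_pbw}
We have $\operatorname{gr}L(k_1\Lambda_0)=\mathcal P/I$.
\end{cor}

\begin{proof}
Identify $\mathcal P$ with $U(t^{-1}\bar\g[t^{-1}])v$, so that $V_k=U(t^{-1}\g[t^{-1}])\otimes\mathcal P$. The second family in \eqref{rels} generates the submodule $U(t^{-1}\g[t^{-1}])\otimes I$.

We claim that the submodule generated by $e(-1)^{k+1}v$, where $e=x_\theta$, lies in degrees greater than $k/2$. This vector is annihilated by $t\g[t]$, so it suffices to consider the action of $\bar\g[t]$. For $m\geqslant0$ and $P\in\mathcal P$ we have
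$$\bar x(m)\,e(-1)^iP=\sum_{m<s\leqslant2}\binom is\,e(-1)^{i-s}\ \overline{(-\ad e)^sx}\,(m-s)\,P .$$
In each term the quantity $i/2+\deg P$ does not decrease. This proves the claim.

Thus $\mathcal P/I\to M$ is injective in degrees at most $k/2$. By Theorem \ref{thm_pres}, so is its composition with \eqref{surj}. This composition factors through $\operatorname{gr}L(k_1\Lambda_0)$, by the definition of the spaces $F_j$. Since $k_2$ is arbitrary, the corollary follows.
\end{proof}

Finally, \eqref{known} and \eqref{atone} give a family of identities which expresses a product of two fermionic sums as a single one.

\begin{cor}
For all $l\geqslant1$ and $1\leqslant k_1\leqslant k_2$,
$$\sum_{r\in\Rc_{k_1+k_2}}T(r)\,S(r)|_{u=1}=\Big(\sum_{r\in\Rc_{k_1}}T(r)\Big)\Big(\sum_{r\in\Rc_{k_2}}T(r)\Big).$$
\end{cor}

For example, the case $l=k_1=k_2=1$ reads
$$\sum_{\substack{a,b\in\mathbb Z\\ a\geqslant b}}\ \sum_{n=0}^{a-b}\frac{q^{a^2+b^2-n(a-b-n)}\,y^{a+b}}{(q;q)_n\,(q;q)_{a-b-n}}=\frac1{(q;q)_\infty}\Big(\sum_{n\in\mathbb Z}q^{n^2}y^n\Big)^2 .$$

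\begin{rem}\label{rem_scope}
Theorem \ref{thm_pres} does not extend to all types. The proof of Corollary \ref{cor_pbw} applies to any simple $\g$, while B. Song and X. Zeng showed that $L(\Lambda_0)$ is not classically free in type $E_8$; see the account in \cite{Kan}.

The decisive use of type $A$ is in Section \ref{s3}, where $\mathfrak N$ is the full nilpotent algebra of the enlarged Dynkin diagram. In type $D_l$, for instance, the corresponding algebra is the quotient of that of type $D_{l+1}$ by its highest root space, and our estimate does not detect this extra relation. We have not been able to settle the other classical types. We also do not treat general highest weights, or the conjecture of \cite{FF} that fusion products of three or more factors are independent of the evaluation points.
\end{rem}

\end{document}
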